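\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[The elastic flow with obstacles: a short proof]
{The elastic flow with obstacles:\\ A short proof of the small obstacle results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of M\"uller's existence theorem for
the elastic flow of graphs above a small obstacle. A G{\aa}rding inequality
shows that the time-discrete solutions form a Cauchy family in the energy
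space, so the construction needs neither higher order estimates nor
compactness in space-time. The same inequality gives uniqueness, the exact
energy identity and strong subconvergence. For symmetric cone obstacles we
prove convergence to the minimizer, also for nonsymmetric initial data.
\end{abstract}
\maketitle

\section{Introduction}

The elastic energy $\int\kappa^2\dd s$ of the graph of a function
$u:[0,1]\to\mathbb{R}$ is
\[
 \E(u)=\int_0^1\frac{u''(x)^2}{(1+u'(x)^2)^{5/2}}\dd x .
\]
We pin both ends of the graph and keep it above an obstacle $\psi$. Thus we
work in the convex set
\[
 C_\psi:=\{u\in W^{2,2}(0,1)\cap W^{1,2}_0(0,1): u\ge\psi\}.
\]
Minimizers of $\E$ in $C_\psi$ were studied by Dall'Acqua and Deckelnick
\cite{DD} and subsequently in \cite{M19,Miura,Y21}. The corresponding
$L^2$-gradient flow is described by the \emph{flow variational inequality}
\begin{equation}\label{eq:FVI}
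 (\dot u(t),v-u(t))_{L^2}+D\E(u(t))(v-u(t))\ge0
 \qquad\text{for all }v\in C_\psi .
\end{equation}
Related evolutions are the biharmonic obstacle flow of \cite{NO} and the
$W^{2,2}$-gradient flow of \cite{M20}.

The main existence theorem of M\"uller \cite[Theorem 2.6]{M21} provides a
global solution of \eqref{eq:FVI} whenever the initial energy lies below an
explicit threshold. It also gives $W^{3,\infty}$-regularity and Navier
boundary conditions. Okabe and Yoshizawa \cite{OY} constructed the flow
independently and proved that it is unique. Both constructions use
De Giorgi's minimizing movements, as does Yoshizawa's recent local existence
theorem for a geometric variant of the flow \cite{Y25}.

The difficulty lies in the limit of vanishing step size. Since $D\E(u)$ is
quadratic in $u''$, it is not weakly continuous in the energy space. In
\cite{M21} one therefore bounds the obstacle's reaction measure and derives
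a $W^{3,\infty}$-estimate that is uniform in the step size. The limit is
then taken with the Aubin--Lions lemma, a discrete version of that lemma,
and Helly's theorem. Both \cite{M21} and \cite[Section 2]{Y25} name the
failure of $L^2$-semiconvexity as the reason why the standard theory of
gradient flows is not available.

Our starting point is that semiconvexity does hold on \emph{bounded subsets
of the energy space}, and that the flow stays in such a set. More precisely,
an elementary computation gives the G{\aa}rding inequality
\[
 (D\E(u)-D\E(v))(u-v)\ge\nu\|u''-v''\|_{L^2}^2-\lambda\|u-v\|_{L^2}^2
\]
there, with $\nu>0$. We test two discrete solutions against each other and
read off strong convergence of their second derivatives. This replaces all
the estimates and compactness theorems just listed. Regularity is then
needed only once, at a fixed time and without any estimate, and it follows
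from the convexity of an auxiliary function of one variable.

The abstract devices in this argument are classical. Comparison of discrete
solutions is standard for variational inequalities with convex energies, see
\cite{Baiocchi,NSV}, and so is the comparison of a solution with its time
translates, see \cite{Brezis}. Our contribution is to show that they apply
to $\E$ directly at the level of the energy space. We carry out every step,
and no result from the cited works is used in the proofs.

The proof of the existence theorem occupies Section \ref{sec:prelim} and
Sections \ref{sec:constr}--\ref{sec:reg}. The rest of the article gives
short proofs of stronger versions of the dissipation and convergence results
of \cite{M21}.

\section{Main Results}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm
of $L^2=L^2(0,1)$. The Hilbert space $H:=W^{2,2}(0,1)\cap W_0^{1,2}(0,1)$
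carries the norm $\|u\|_H:=\|u''\|$, which is equivalent to the
$W^{2,2}$-norm. Following \cite{DG,DD} we put
\[
 a(p):=(1+p^2)^{-5/2},\qquad G(p):=\int_0^p\sqrt{a(q)}\dd q,\qquad
 c_0:=\int_{\mathbb{R}}\sqrt{a(q)}\dd q ,
\]
and $A_u:=G(u')'=\sqrt{a(u')}\,u''$. Then $G$ is an odd increasing bijection
from $\mathbb{R}$ onto $(-\frac{c_0}2,\frac{c_0}2)$. The energy
$\E(u)=\|A_u\|^2$ is of class $C^1$ on $H$, with
\begin{equation}\label{eq:DE}
 D\E(u)(\zeta)=\int_0^1\big(2a(u')u''\zeta''+a'(u')u''^2\zeta'\big)\dd x .
\end{equation}

\begin{ass}[The obstacle]
Throughout, $\psi\in C([0,1])$ satisfies $\psi(0)<0$, $\psi(1)<0$ and
$\max\psi>0$.
\end{ass}

We use the notion of solution from \cite[Definition 2.3]{M21}.

\begin{definition}[FVI gradient flow]\label{def:flow}
Let $u\in L^\infty((0,\infty);H)$ have a weak time derivative
$\dot u\in L^2((0,\infty);L^2)$, and identify $u$ with its representative in
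$C([0,\infty);L^2)$. We call $u$ an \emph{FVI gradient flow} starting at
$u_0\in C_\psi$ if
\begin{itemize}
\item $u(0)=u_0$;
\item for a.e.\ $t>0$ we have $u(t)\in C_\psi$ and \eqref{eq:FVI} holds;
\item $\E(u(t))=\Phi(t)$ for a.e.\ $t>0$, where
$\Phi:[0,\infty)\to\mathbb{R}$ is nonincreasing and $\Phi(0)=\E(u_0)$.
\end{itemize}
\end{definition}

The left-hand side of \eqref{eq:FVI} is continuous in $v\in H$ and $C_\psi$
is separable. Hence it makes no difference whether the exceptional null set
may depend on $v$.

\begin{theorem}[Existence theorem]\label{thm:main}
Let $u_0\in C_\psi$ satisfy $\E(u_0)<c_0^2/4$. Then there is exactly one FVI
gradient flow $u$ starting at $u_0$. It belongs to
$C([0,\infty);C^1([0,1]))$, takes all its values in $C_\psi$, and satisfies
$\sup_{t\ge0}\|u(t)\|_H<\infty$. For every $t>0$,
\[
 u(t)\in W^{3,\infty}(0,1)\qquad\text{and}\qquad u(t)''(0)=u(t)''(1)=0 .
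\]
\end{theorem}

This contains \cite[Theorem 2.6]{M21}, where the regularity is obtained for
almost every $t$. The uniqueness statement is due to \cite{OY}.

\begin{prop}[Energy identity]\label{prop:energy}
The flow in Theorem \ref{thm:main} satisfies
\[
 \E(u(t))+\int_0^t\|\dot u(r)\|^2\dd r=\E(u_0)\qquad\text{for all }t\ge0 .
\]
\end{prop}

The earlier results give an inequality with a factor $\frac12$ in front of
the integral, see \cite[Lemma 4.17]{M21} and the discussion of \cite{OY} in
\cite[Section 2]{Y25}. The optimal rate is the subject of
\cite[Open Problem 8.1]{M21}, to which we return in Remark \ref{rem:EDI}.

A function $u\in C_\psi$ is a \emph{critical point} if $D\E(u)(v-u)\ge0$ for
all $v\in C_\psi$.

\begin{theorem}[Subconvergence to critical points]\label{thm:sub}
Let $u$ be the flow in Theorem \ref{thm:main}. Every sequence
$t_n\to\infty$ has a subsequence along which $u(t_n)$ converges in $H$ to a
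critical point $u_\infty$ with $\E(u_\infty)\le\E(u_0)$.
\end{theorem}

In \cite[Theorem 2.11]{M21} the convergence holds in $C^1$, and in $H$ after
removal of a set of times of small measure.

We call $\psi$ a \emph{symmetric cone obstacle} if $\psi=\psi(1-\cdot)$ and
$\psi$ is affine on $[0,\frac12]$.

\begin{theorem}[Convergence for cone obstacles]\label{thm:cone}
Let $\psi$ be a symmetric cone obstacle and let $u_0\in C_\psi$ satisfy
$\E(u_0)<c_0^2/4$. Then $\E$ has exactly one critical point in $C_\psi$. It
is symmetric, it minimizes $\E$ in $C_\psi$, and the flow starting at $u_0$
converges to it in $H$ as $t\to\infty$.
\end{theorem}

This contains \cite[Theorem 2.12]{M21}, which assumes in addition that $u_0$
is symmetric and that $\E(u_0)<G(2)^2$. See also \cite[Section 5]{Y21}.

\section{Preliminaries}\label{sec:prelim}

Fix $u_0\in C_\psi$ with $\E(u_0)<c_0^2/4$ and set
\[
 S:=\{u\in C_\psi:\E(u)\le\E(u_0)\}.
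\]
If $w\in H$, then $w'$ has a zero. Hence $\|w'\|_\infty\le\|w\|_H$ and
$\|w'\|_\infty^2\le2\|w'\|\|w''\|$. Since $\|w'\|^2=-(w,w'')$, we obtain
\begin{equation}\label{eq:interp}
 \|w'\|_\infty\le\sqrt2\,\|w\|^{1/4}\|w\|_H^{3/4}.
\end{equation}

\subsection{Basic properties of the energy}
The first lemma is known from \cite{DD,M21}. It is the only place where the
threshold $c_0^2/4$ enters.

\begin{lemma}[The sublevel set]\label{lem:S}
The energy is weakly sequentially lower semicontinuous on $H$. The set $S$
is bounded and weakly sequentially compact in $H$, and hence compact in
$L^2$.
\end{lemma}

\begin{proof}
If $u_n\wto u$ in $H$, then $u_n'\to u'$ uniformly, so $A_{u_n}\wto A_u$ in
$L^2$. This gives the lower semicontinuity and shows that $S$ is weakly
sequentially closed. For $u\in S$ the function $G(u')$ has a zero, so
\[
 |G(u')|\le\|A_u\|\le\sqrt{\E(u_0)}<c_0/2 .
\]
Thus $|u'|\le M:=G^{-1}(\sqrt{\E(u_0)})$ and $\|u\|_H^2\le\E(u_0)/a(M)$.
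\end{proof}

\begin{lemma}[G{\aa}rding inequality]\label{lem:garding}
The map $D\E:S\subset H\to H^*$ is Lipschitz continuous, and there are
$\nu,\lambda>0$ such that for all $u,v\in S$
\begin{equation}\label{eq:garding}
 (D\E(u)-D\E(v))(u-v)\ge\nu\|u-v\|_H^2-\lambda\|u-v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use only a bound $\|u\|_H,\|v\|_H\le R$. Put $w:=u-v$. By \eqref{eq:DE},
\begin{align*}
 (D\E(u)-D\E(v))(\zeta)
 ={}&\int_0^1 2a(u')w''\zeta''\dd x
   +\int_0^1 2\big(a(u')-a(v')\big)v''\zeta''\dd x\\
 &+\int_0^1\Big(a'(u')(u''+v'')w''
   +\big(a'(u')-a'(v')\big)v''^2\Big)\zeta'\dd x .
\end{align*}
As $a'$ and $a''$ are bounded, the last two integrals are bounded in modulus
by $C\|w'\|_\infty\|\zeta\|_H$ and $C\|w\|_H\|\zeta'\|_\infty$ respectively,
where $C=C(R)$. Together with $0<a\le1$ this gives the Lipschitz continuity.
For $\zeta=w$ we use $a(u')\ge a(R)=:\nu$, then \eqref{eq:interp}, and then
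Young's inequality:
\[
 (D\E(u)-D\E(v))(w)\ge2\nu\|w\|_H^2-2\sqrt2\,C\|w\|^{1/4}\|w\|_H^{7/4}
 \ge\nu\|w\|_H^2-\lambda\|w\|^2 . \qedhere
\]
\end{proof}

\subsection{Basic properties of the variational inequality}
The discrete, the continuous and the stationary problem all have the
following form.

\begin{definition}[Velocities]
We call $f\in L^2$ a \emph{velocity at} $u\in C_\psi$ if
\begin{equation}\label{eq:vel}
 (f,v-u)+D\E(u)(v-u)\ge0\qquad\text{for all }v\in C_\psi .
\end{equation}
\end{definition}

\begin{lemma}[Comparison of velocities]\label{lem:comp}
\leavevmode
\begin{enumerate}
\item[(i)] If $f$ and $\tilde f$ are velocities at $u\in S$ and
$\tilde u\in S$, then
\begin{equation}\label{eq:comp}
 (f-\tilde f,u-\tilde u)+\nu\|u-\tilde u\|_H^2\le\lambda\|u-\tilde u\|^2 .
\end{equation}
\item[(ii)] Let $f_n$ be velocities at $u_n\in S$ with
$\sup_n\|f_n\|<\infty$. Then along a subsequence $u_n\to u\in S$ in $H$ and
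$f_n\wto f$ in $L^2$, and $f$ is a velocity at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test the inequality for $u$ with $\tilde u$ and the one for
$\tilde u$ with $u$. Add the results and apply \eqref{eq:garding}.

For (ii), choose a subsequence with $u_n\to u\in S$ in $L^2$ and
$f_n\wto f$. By \eqref{eq:comp} it is a Cauchy sequence in $H$, so we can
pass to the limit in \eqref{eq:vel}.
\end{proof}

\section{Existence Theory}

\subsection{Construction}\label{sec:constr}

\begin{prop}[Convergence of the minimizing movements]\label{prop:exist}
There is an FVI gradient flow starting at $u_0$.
\end{prop}

\begin{proof}
\emph{Step 1: The scheme.} Let $\tau\in(0,1]$. Given $u_{k-1}\in S$, use
Lemma \ref{lem:S} to choose a minimizer $u_k$ of
\[
 v\mapsto\E(v)+\frac1{2\tau}\|v-u_{k-1}\|^2
\]
in $S$. Comparison with $u_{k-1}$ gives
\begin{equation}\label{eq:descent}
 \E(u_k)+\frac1{2\tau}\|u_k-u_{k-1}\|^2\le\E(u_{k-1})\le\E(u_0).
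\end{equation}
On $C_\psi\setminus S$ the functional exceeds $\E(u_0)$, so $u_k$ minimizes
it in the whole convex set $C_\psi$. Differentiating along segments, we see
that $(u_k-u_{k-1})/\tau$ is a velocity at $u_k$.

Let $u^\tau$ be the piecewise linear curve with $u^\tau(k\tau)=u_k$. Set
$\bar u^\tau(0):=u_0$ and $\bar u^\tau:=u_k$ on $((k-1)\tau,k\tau]$. For
a.e.\ $t$, the derivative $\dot u^\tau(t)$ is a velocity at
$\bar u^\tau(t)\in S$. Moreover
\begin{equation}\label{eq:apriori}
 \|u^\tau(t)-\bar u^\tau(t)\|\le\tau\|\dot u^\tau(t)\|
 \quad\text{for a.e. }t,\qquad
 \int_0^\infty\|\dot u^\tau\|^2\dd t\le2\E(u_0),
\end{equation}
where the second bound follows by summing the first inequality in
\eqref{eq:descent}.

\emph{Step 2: The Cauchy estimate.} For $0<\sigma\le\tau\le1$ put
\[
 w:=u^\tau-u^\sigma,\qquad \bar w:=\bar u^\tau-\bar u^\sigma,\qquad
 m:=\|\dot u^\tau\|+\|\dot u^\sigma\| .
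\]
Then $\|\dot w\|\le m$, and \eqref{eq:apriori} gives $\|w-\bar w\|\le\tau m$
and $\int_0^\infty m^2\dd t\le8\E(u_0)$. By \eqref{eq:comp} we have
$(\dot w,\bar w)+\nu\|\bar w\|_H^2\le\lambda\|\bar w\|^2$ for a.e.\ $t$.
Therefore
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\|w\|^2+\nu\|\bar w\|_H^2
 \le\lambda\|\bar w\|^2+(\dot w,w-\bar w)
 \le2\lambda\|w\|^2+(1+2\lambda)\tau m^2 .
\]
Multiply by $e^{-4\lambda t}$ and integrate. As $w(0)=0$, we find for every
$T>0$
\begin{equation}\label{eq:cauchy}
 \frac12\|w(T)\|^2+\nu\int_0^T\|\bar w\|_H^2\dd t
 \le8(1+2\lambda)e^{4\lambda T}\E(u_0)\,\tau .
\end{equation}

\emph{Step 3: The limit.} Let $\tau\to0$. By \eqref{eq:cauchy}, for every
$T$ the curves $u^\tau$ converge in $C([0,T];L^2)$ and the curves
$\bar u^\tau$ converge in $L^2((0,T);H)$. By \eqref{eq:apriori} they have
the same limit $u$, and $\dot u^\tau\wto\dot u$ in $L^2((0,\infty);L^2)$.
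Clearly $u(0)=u_0$.

Choose $\tau_n\to0$ such that $\bar u^{\tau_n}(t)\to u(t)$ in $H$ for a.e.\
$t>0$. For these $t$ we have $u(t)\in S$, so that
$u\in L^\infty((0,\infty);H)$, and $\E(u(t))$ equals
\[
 \Phi(t):=\limsup_{n\to\infty}\E(\bar u^{\tau_n}(t)).
\]
By \eqref{eq:descent}, $\Phi$ is nonincreasing on $[0,\infty)$, and
$\Phi(0)=\E(u_0)$.

Finally, for $v\in C_\psi$ and $0\le s<T$ we have
\[
 \int_s^T\Big((\dot u^\tau,v-\bar u^\tau)
   +D\E(\bar u^\tau)(v-\bar u^\tau)\Big)\dd t\ge0 .
\]
Here $\dot u^\tau$ converges weakly and $\bar u^\tau$ strongly, while
$D\E(\bar u^\tau)\to D\E(u)$ in $L^2((0,T);H^*)$ by Lemma
\ref{lem:garding}. So the same inequality holds for $u$. Since $s$ and $T$
are arbitrary, \eqref{eq:FVI} holds for a.e.\ $t$.
\end{proof}

\subsection{Uniqueness and bounds for the velocity}

\begin{lemma}[Comparison with time translates]\label{lem:unique}
The FVI gradient flow $u$ starting at $u_0$ is unique, and $u(t)\in S$ for
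all $t\ge0$. For every $t>0$ there is a velocity $f_t$ at $u(t)$ with
\begin{equation}\label{eq:ft}
 \|f_t\|\le e^{\lambda(t-s)}\|\dot u(s)\|\qquad\text{for a.e. }s\in(0,t).
\end{equation}
\end{lemma}

\begin{proof}
By Definition \ref{def:flow}, any flow starting at $u_0$ lies in $S$ at
almost all times. It does so at all times because $S$ is closed in $L^2$.
Let $u,\tilde u$ be two such flows, let $\eta\ge0$ and put
$w:=\tilde u(\cdot+\eta)-u$. By \eqref{eq:comp},
\begin{equation}\label{eq:diff}
 \frac12\frac{\mathrm d}{\mathrm dt}\|w\|^2+\nu\|w\|_H^2\le\lambda\|w\|^2
 \qquad\text{for a.e. }t,
\end{equation}
and hence $\|w(t)\|\le e^{\lambda(t-s)}\|w(s)\|$ for $0\le s\le t$. The
choice $\eta=s=0$ gives $\tilde u=u$.

Let $J$ be the set of times $t>0$ at which $u$ is differentiable in $L^2$
and $\dot u(t)$ is a velocity at $u(t)$. It has full measure. Dividing the
last estimate by $\eta$ and letting $\eta\to0$, we get
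\[
 \|\dot u(t)\|\le e^{\lambda(t-s)}\|\dot u(s)\|
 \qquad\text{for }s,t\in J,\ s\le t .
\]
Now let $t>0$ be arbitrary and choose $t_n\in J$ with $t_n\downarrow t$.
Comparison with a fixed $s\in J\cap(0,t)$ shows that $\dot u(t_n)$ is
bounded in $L^2$. By Lemma \ref{lem:comp}(ii), a subsequence converges
weakly to a velocity $f_t$ at $u(t)$. The bound \eqref{eq:ft} follows from
the weak lower semicontinuity of the norm.
\end{proof}

\subsection{Space regularity and Navier boundary conditions}\label{sec:reg}
For $f=0$ the next result goes back to \cite{DD}. For the flow, compare
\cite[Lemmas 4.10 and 4.16]{M21}.

\begin{lemma}[Regularity]\label{lem:reg}
If there is a velocity $f$ at $u\in C_\psi$, then $u\in W^{3,\infty}(0,1)$
and $u''(0)=u''(1)=0$.
\end{lemma}

\begin{proof}
Choose a primitive $F$ of $f$ such that $b:=a'(u')u''^2-F\in L^1(0,1)$ has
mean zero. Then $B(x):=\int_0^xb$ is continuous and $B(0)=B(1)=0$. Set
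\begin{equation}\label{eq:g}
 g:=2a(u')u''-B\in L^2 .
\end{equation}
By \eqref{eq:DE} and two integrations by parts,
\[
 (f,\zeta)+D\E(u)(\zeta)=\int_0^1\big(2a(u')u''\zeta''+b\zeta'\big)\dd x
 =\int_0^1g\zeta''\dd x\qquad\text{for all }\zeta\in H .
\]
By \eqref{eq:vel} this quantity is nonnegative if $\zeta\ge0$. It vanishes
if the support of $\zeta$ in $[0,1]$ is disjoint from $\{u=\psi\}$, since
then $u\pm\varepsilon\zeta\in C_\psi$ for small $\varepsilon$. Thus $g$ has
a convex representative on $(0,1)$, which is affine on each interval where
$u>\psi$.

Since $\psi(0),\psi(1)<0$, the function $g$ is affine near both endpoints.
Being convex, it is therefore Lipschitz on $[0,1]$. A function $\zeta\in H$
supported near $0$ with $\zeta'(0)=1$ gives $0=\int_0^1g\zeta''\dd x=-g(0)$.
In the same way $g(1)=0$. Consequently
\[
 u''=\frac{g+B}{2a(u')}
\]
is continuous on $[0,1]$ and vanishes at both endpoints. In particular $u''$
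and $b$ are bounded, so $u'$ and $B$ are Lipschitz. The same formula now
shows that $u''$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:exist} and Lemma \ref{lem:unique} give existence and
uniqueness. The flow stays in $S\subset C_\psi$, which is bounded in $H$.
Hence \eqref{eq:interp} turns its continuity in $L^2$ into continuity in
$C^1([0,1])$. For every $t>0$, Lemma \ref{lem:reg} applies to the velocity
$f_t$ at $u(t)$.
\end{proof}

\subsection{Energy dissipation}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Let $J$ and $w=u(\cdot+\eta)-u$ be as in the proof of Lemma
\ref{lem:unique}. For $s\in J$ and $t>s$, integration of \eqref{eq:diff}
gives
\[
 \nu\int_s^t\|w\|_H^2\dd r\le\tfrac12e^{2\lambda(t-s)}\|w(s)\|^2=O(\eta^2)
 \qquad\text{as }\eta\to0 .
\]
So the difference quotients of $u$ are bounded in $L^2((s,t);H)$, and
$u\in W^{1,2}_{\rm loc}((0,\infty);H)$. In particular $\E\circ u$ is locally
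absolutely continuous on $(0,\infty)$, and $u$ is differentiable in $H$ at
almost every $r\in J$. At such a time insert $v=u(r\pm\eta)$ into
\eqref{eq:FVI}, divide by $\eta$ and let $\eta\downarrow0$. The two
resulting inequalities give
\[
 \frac{\mathrm d}{\mathrm dr}\E(u(r))=D\E(u(r))(\dot u(r))
 =-\|\dot u(r)\|^2 .
\]
Integrate over $(s,t)$ and let $s\downarrow0$. We have $u(s)\wto u_0$ in $H$
and $\E(u(s))\le\E(u_0)$, so $\E(u(s))\to\E(u_0)$ by lower semicontinuity.
\end{proof}

\begin{remark}[Metric gradient flows]\label{rem:EDI}
The proof of Lemma \ref{lem:garding} shows that
$\E+\frac\lambda2\|\cdot\|^2$ is convex on a ball of $H$ containing $S$. If
$f$ is a velocity at $u\in S$, it follows that
\[
 \E(u)-\E(v)\le(f,v-u)+\tfrac\lambda2\|v-u\|^2\qquad\text{for all }v\in S.
\]
For $v\in C_\psi\setminus S$ the left-hand side is negative. Hence the
descending slope $|\partial\E|(u)$ in the metric space $(C_\psi,\|\cdot\|)$
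is at most $\|f\|$. Proposition \ref{prop:energy} therefore implies
\[
 \E(u(t))+\frac12\int_s^t\big(\|\dot u\|^2+|\partial\E|(u)^2\big)\dd r
 \le\E(u(s))\qquad\text{for }0\le s\le t .
\]
This is the energy dissipation inequality asked for in
\cite[Open Problem 8.1]{M21}.
\end{remark}

\section{Critical Points}

In this section $\psi$ is a symmetric cone obstacle of height
$h:=\psi(\frac12)>0$, and no bound on the energy is assumed. Uniqueness
within the symmetric class was proved by a shooting method in \cite{Y21},
with hypergeometric functions in \cite{M21}, and geometrically in
\cite{Miura}.

We follow Miura in viewing each half of the graph as an arc of Euler's
rectangular elastica and in using the angle between chord and tangent. The
additional ingredient is Step 2 in the proof of Proposition
\ref{prop:crit}, where continuity of the curvature at the tip forces the two
arcs to turn through the same angle. This takes the place of the Talenti
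symmetrization in \cite{M21}. Miura already suggested, in the final remark
of \cite{Miura}, that regularity at the tip should matter for the
nonsymmetric problem. We begin with some known facts, compare
\cite[Section 6]{M21}.

\begin{lemma}[Concavity and coincidence set]\label{lem:concave}
Let $u$ be a critical point. Then $u\in C^2([0,1])$, $u''<0$ on $(0,1)$ and
$u(\frac12)=h$. For some $k>0$,
\begin{equation}\label{eq:first}
 A_u^2=2k\,(u'(0)-u')\qquad\text{on }[0,\tfrac12].
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:reg} with $f=0$. Then $u\in C^2([0,1])$, and $A_u$ is
Lipschitz with $A_u(0)=A_u(1)=0$. The primitive $F$ is constant, and the
function \eqref{eq:g} satisfies
\[
 g'=2a(u')u'''+a'(u')u''^2+F=2\sqrt{a(u')}\,A_u'+F\qquad\text{a.e.}
\]
So $\sqrt{a(u')}A_u'$ is nondecreasing, and it is constant on each interval
where $u>\psi$. In particular $A_u'$ can change sign only from negative to
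positive. Thus $A_u\le0$ and $u$ is concave.

On each half of $[0,1]$ the function $u-\psi$ is concave, nonnegative, and
positive at the outer endpoint. Hence $u>\psi$ except possibly at
$\frac12$. So $\sqrt{a(u')}A_u'$ equals a constant $-k$ on $(0,\frac12)$ and
a constant $\tilde k$ on $(\frac12,1)$. Both $k$ and $\tilde k$ have the
sign of $-A_u(\frac12)\ge0$. They cannot vanish, since then
$u\equiv0\notin C_\psi$. Therefore $A_u<0$ on $(0,1)$, and the jump at
$\frac12$ forces $u(\frac12)=h$. Finally,
$(A_u^2)'=2u''\sqrt{a(u')}A_u'=-2ku''$ on $(0,\frac12)$, which gives
\eqref{eq:first}.
\end{proof}

\begin{prop}[Uniqueness of critical points]\label{prop:crit}
There is at most one critical point, and if it exists it is symmetric.
\end{prop}

\begin{proof}
Let $u$ be a critical point. Then so is $\tilde u:=u(1-\cdot)$.

\emph{Step 1: The shape of each half.} Put $\alpha:=\arctan u'(0)$. On
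$[0,\frac12]$ the turning angle $\theta:=\alpha-\arctan u'$ increases
strictly from $0$ to some $\beta\in(0,\pi)$. Its derivative with respect to
arclength is $\kappa:=|u''|(1+u'^2)^{-3/2}$. By \eqref{eq:first},
\[
 \kappa^2=2k\big(\tan\alpha-\tan(\alpha-\theta)\big)\cos(\alpha-\theta)
 =\frac{\sin\theta}{\ell^2},\qquad \ell:=\sqrt{\frac{\cos\alpha}{2k}} .
\]
The unit tangent of the graph is $e^{i(\alpha-\theta)}$. Integrating it, we
obtain
\begin{equation}\label{eq:arc}
 x+iu(x)=\ell e^{i\alpha}\big(X(\theta(x))-iY(\theta(x))\big)
 \qquad\text{for }x\in[0,\tfrac12],
\end{equation}
where
\[
 X(\theta):=\int_0^\theta\frac{\cos t}{\sqrt{\sin t}}\dd t
 =2\sqrt{\sin\theta},
 \qquad Y(\theta):=\int_0^\theta\sqrt{\sin t}\dd t .
\]

\emph{Step 2: Both halves turn through the same angle.} Taking moduli in
\eqref{eq:arc} at $x=\frac12$ gives
\[
 \kappa(\tfrac12)^2\big(\tfrac14+h^2\big)
 =\sin\beta\,\big(4\sin\beta+Y(\beta)^2\big).
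\]
The angle $\tilde\beta$ belonging to $\tilde u$ satisfies the same equation,
with the same left-hand side because $u\in C^2$. Moreover
\[
 \beta+\tilde\beta=\arctan u'(0)-\arctan u'(1)<\pi .
\]
If $\beta<\tilde\beta$, then $\beta<\tilde\beta<\pi-\beta$. This implies
$\sin\beta<\sin\tilde\beta$ and $Y(\beta)<Y(\tilde\beta)$, a contradiction.
The case $\tilde\beta<\beta$ is excluded in the same way. Hence
$\beta=\tilde\beta<\frac\pi2$.

\emph{Step 3: The height determines the angle.} Let
$\omega(\theta):=\theta-\arctan(Y(\theta)/X(\theta))$. Taking arguments in
$(-\pi,\pi)$ in \eqref{eq:arc} at $x=\frac12$ gives
\[
 \arctan(2h)=\arctan u'(\tfrac12)+\omega(\beta).
\]
The same equation holds for $\tilde u$, and
$\tilde u'(\frac12)=-u'(\frac12)$. Thus $u'(\frac12)=0$, $\alpha=\beta$ and
$\omega(\beta)=\arctan(2h)$. On $(0,\frac\pi2)$ we have $X'Y>0$ and hence
\[
 \omega'=1-\frac{XY'-X'Y}{X^2+Y^2}\ge1-\frac{Y'}X=\frac12 .
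\]
So $h$ determines $\alpha=\beta$, and then \eqref{eq:arc} at $x=\frac12$
determines $\ell$. By \eqref{eq:arc}, both $u$ and $\tilde u$ coincide on
$[0,\frac12]$ with one function that depends only on $h$.
\end{proof}

\section{Convergence Behavior}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
For $t\ge1$, square \eqref{eq:ft} and integrate over $s\in(t-1,t)$. This
gives
\[
 \|f_t\|^2\le e^{2\lambda}\int_{t-1}^t\|\dot u(s)\|^2\dd s\to0
 \qquad\text{as }t\to\infty .
\]
By Lemma \ref{lem:comp}(ii), a subsequence of $u(t_n)$ converges in $H$ to
some $u_\infty\in S$ at which $0$ is a velocity. In other words, $u_\infty$
is a critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By Lemma \ref{lem:S}, $\E$ has a minimizer $u_*$ in $S$. It also minimizes
$\E$ in $C_\psi$ and is therefore a critical point. By Proposition
\ref{prop:crit} it is symmetric and there is no other. Theorem
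\ref{thm:sub} now shows that every sequence $t_n\to\infty$ has a subsequence
along which $u(t_n)\to u_*$ in $H$. Hence $u(t)\to u_*$ in $H$.
\end{proof}

\section{Open problems and perspectives}

Our arguments leave the following two questions unanswered.

\begin{problem}[Large energies]
The construction works whenever the sublevel set $S$ is bounded in $H$. If
$S$ is unbounded, can the graph become vertical in finite time? Compare
\cite[Open Problem 8.2]{M21}.
\end{problem}

\begin{problem}[Other obstacles]
Proposition \ref{prop:crit} uses that a cone is touched only at its tip. It
therefore does not replace the symmetrization in \cite[Theorem 2.9]{M21} for
general radially decreasing obstacles. For such obstacles, is the critical
point in $S$ unique whenever $\E(u_0)<c_0^2/4$? By Theorem \ref{thm:sub} this
would imply convergence of the flow.
\end{problem}

\end{document}
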